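# Exact loop and cusp thresholds and nonlinear Landau-Zener tunneling in a spin-orbit-coupled spinor Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loops and tilted cusps in the dispersion of a spin-orbit-coupled spin-1 condensate cause nonlinear Landau-Zener tunneling. They have so far been described numerically and by two-level truncations. We solve the three-component stationary problem exactly and derive necessary and sufficient conditions for both structures, which correct the existing criteria. In the lowest and highest bands, these conditions decide whether a slow sweep is adiabatic. The middle band has a dynamically unstable interval for every nonzero spin-spin interaction, even when it carries no loop or cusp. At weak Raman coupling we obtain tunneling probabilities in closed form, including the effect of the third component.

## I. Introduction

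A linear system swept through an avoided crossing undergoes Landau-Zener tunneling with a probability that vanishes for slow sweeps [1]. Interactions in a Bose-Einstein condensate (BEC) can fold a band into a loop, and atoms that reach its edge tunnel however slowly they are driven [2,3]. For two levels, Liu *et al.* developed the theory of this nonlinear Landau-Zener tunneling (NLZT) [4]. It has been observed in an optical lattice [5] and recently extended to nonlinear coupling and colored noise [6,7].

Less is known for three levels. Studies of triple wells rely largely on numerical spectra [8,9]. Wang *et al.* found, numerically and perturbatively, that the middle level of a triple well can be unstable without a loop [9]. The stationary states of a spin-1 BEC are known without transverse coupling [10], but the magnetization is then conserved and the crossings are not avoided.

Raman-induced spin-orbit coupling supplies tunable avoided crossings [11] and has been realized for spin 1 [12]. Gui, Su, Lyu, and Zhang [13] found numerically that a spin-orbit-coupled (SOC) spinor BEC develops one loop and two tilted cusps, and they simulated the resulting NLZT. From two-level models they estimated that the loop needs $|c_2|n>\Omega^2/|c_0n+2c_2n|$ and the cusps need $|c_2|n>2\Omega$. Here $\Omega$ is the Rabi frequency, $n$ is the density, and $c_0$ and $c_2$ are the density-density and spin-spin coefficients.

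In this paper we treat their model without truncation.

(i) The full nonlinear dispersion is parametrized by square roots.

(ii) The loop and cusp thresholds are found exactly. Both earlier estimates change already at leading order.

(iii) The link between these structures and adiabaticity is proved for the two outer bands. The middle band is shown to contain unstable states for every $c_2\neq0$.

(iv) Tunneling probabilities are derived for weak Raman coupling, with an interaction that may be comparable to the level spacing.

Section II solves the stationary problem and Sec. III gives the thresholds. Sections IV–VI treat the dynamics. Section VII discusses experiments and Sec. VIII concludes.

## II. Exact nonlinear dispersion

In the units of Ref. [13], the normalized spinor $\Phi=(\Phi_1,\Phi_2,\Phi_3)^T$ of a plane wave with quasimomentum $k$ obeys

$$
i\dot\Phi=\Big[\tfrac12(k+2F_z)^2+\sqrt2\,\Omega F_x+\epsilon F_z^2+c_0n+c_2n\langle\mathbf F\rangle\cdot\mathbf F\Big]\Phi, \tag{1}
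$$

where $\epsilon$ is the quadratic Zeeman shift. We write

$$
p=2k,\qquad q=2+\epsilon,\qquad b=\sqrt2\,\Omega,\qquad c=c_2n,
$$

and $h=pF_z+qF_z^2+bF_x$. The singlet amplitude $A=\Phi_2^2-2\Phi_1\Phi_3$ satisfies $|\langle\mathbf F\rangle|^2=1-|A|^2$ [10]. Up to a global phase, Eq. (1) is therefore generated by the energy

$$
E=\Phi^\dagger h\Phi-\frac c2|A|^2. \tag{2}
$$

We assume $\Omega>0$, $c\ne0$, and $q\neq0$. The map $\Phi\to(\Phi_3^*,-\Phi_2^*,\Phi_1^*)$ takes solutions for $(q,c)$ to solutions for $(-q,-c)$ and reverses $E$. **We may thus take $q>0$.** For $q<0$, reverse the signs of $q$ and $c$ and exchange the lowest and highest bands.

### A. Stationary states

Let $S=(\Phi_1+\Phi_3)/\sqrt2$, $D=(\Phi_1-\Phi_3)/\sqrt2$, and $Z=\Phi_2$. One stationary state is the dark state $D=1$ at $k=0$. All others correspond to points $(y,\lambda)$, with $0<y<1$, on the curve

$$
\lambda^2A\,\xi=qb^2y,\qquad A=1-2y,\qquad \xi=q-2cy-\lambda. \tag{3}
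$$

The spinor, quasimomentum, and chemical potential are

$$
\begin{gathered}
S=\sqrt y,\qquad Z=\frac{bS}{\lambda},\qquad D=\pm\sqrt{1-y-Z^2},\\
k=\frac{(\lambda-q)D}{2S},\qquad \mu=\frac{k^2}{2}+c_0n+\lambda+2cy .
\end{gathered} \tag{4}
$$

Every point with real $D$ gives a solution. Since Eq. (3) is quadratic in $y$, the dispersion is explicit in $\lambda$:

$$
y=\frac{B\pm\sqrt{B^2-4c(q-\lambda)}}{4c},\qquad B=c+q-\lambda+\frac{q\Omega^2}{\lambda^2}.
$$

To derive this, we first show that stationary spinors are real up to a phase. Equation (1) gives $d\langle F_z\rangle/dt=b\langle F_y\rangle$, so $\langle F_y\rangle=0$. The mean-field matrix is then real and tridiagonal, with off-diagonal entries $(b+c\langle F_x\rangle)/\sqrt2$. If these are nonzero, its eigenvalues are simple and $\Phi$ is real.

If they vanish, then $\langle F_x\rangle\ne0$, and the diagonal entries are not all equal because $q\neq0$. Hence $\Phi$ has exactly two nonzero components, which are adjacent. Their ratio is real because $\langle F_y\rangle=0$.

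For a real spinor, $A=1-2S^2$. With $y=S^2$ and $\lambda$ defined through $\mu$ as in Eq. (4), the stationary equations are

$$
\lambda Z=bS,\qquad(\lambda-q)D=pS,\qquad(\lambda-q-2cA)S=pD+bZ. \tag{5}
$$

For $S=0$ they allow only the dark state, which has $\lambda=q$. For $S\neq0$, we multiply the third equation by $S$ and insert the first two. With the normalization, this gives

$$
qZ^2=A\xi,\qquad qD^2=A\lambda+y(q+2cA). \tag{6}
$$

The first relation is Eq. (3), and the steps are reversible.

Neither $\lambda$ nor $A$ can vanish, so their signs label the bands:

- lowest band: $\lambda<0$, $A>0$;
- middle band: $\lambda>0$, $A>0$;
- highest band: $\lambda>0$, $A<0$.

At large $|k|$ there are exactly three states, one near each hyperfine state. Those near $|1\rangle$ and $|3\rangle$ have $|\lambda|\to\infty$ and belong to the outer bands. The one near $|2\rangle$ has $y\simeq\lambda^2/b^2\to0$ and $qD^2\simeq\lambda$, so it belongs to the middle band.

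States with $\lambda,A<0$ require $q-2c<\lambda<0$. They can occur only for $c>q/2$, at bounded $k$, and are detached from the three bands.

### B. Fluctuations

In the basis $(S,D,Z)$, with $C=\sqrt{1-y}$, define

$$
e_1=(C,-SD/C,-SZ/C),\qquad e_2=(0,-Z/C,D/C).
$$

A state near $\Phi$ is $\sqrt{1-|u|^2-|v|^2}\,\Phi+\sum_j(u_j+iv_j)e_j$, and $(u,v)$ are canonical coordinates. The second-order energy is $u^TL_+u+v^TL_-v$. On the span of $e_1$ and $e_2$, Eq. (2) gives

$$
L_\pm=h-\lambda+cA\mp cA\,\mathrm{diag}(-A,1)-2c(1-A^2)\,\mathrm{diag}(1,0).
$$

Using Eqs. (5) and (6), we obtain

$$
L_+=\begin{pmatrix}\sigma+2cA^2&\gamma\\ \gamma&\ell\end{pmatrix},\qquad
L_-=\begin{pmatrix}\sigma&\gamma\\ \gamma&\ell+2cA\end{pmatrix}, \tag{7}
$$

where

$$
\sigma=\frac{\xi}{1-y},\qquad \ell=A\sigma-\lambda,\qquad \gamma=\frac{qbD}{\lambda(1-y)}.
$$

Since $y\gamma^2=A\sigma(q-A\sigma)$, the determinants are

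$$
\det L_-=-\frac{qb^2}{A\lambda},\qquad
\det L_+=-\lambda\Big(\frac\xi y+2cA^2\Big)-8cqyZ^2. \tag{8}
$$

In the dark state, $\xi/y$ stands for $b^2/q$.

We call a state with $\det L_+=0$ an *edge*. Any other state continues smoothly in $k$, so a band without edges is single valued. For $y>0$, the edges are the zeros of

$$
\begin{aligned}
\Delta\equiv y\det L_+&=\lambda(\lambda-q)+8cy^2\big[(\lambda-q)Z^2+\lambda D^2\big]\\
&=\lambda^2-\big[q-8cy^2(2-3y)\big]\lambda-8cy^2A(q-2cy).
\end{aligned} \tag{9}
$$

## III. Thresholds for the loop and the tilted cusps

Each band consists of the half $D\ge0$ and its mirror image under $k\to-k$. A loop occurs when a half band overshoots $k=0$ and turns back, giving edges at $\pm k_e$. A tilted cusp is a pair of turning points on one side of $k=0$.

For each nonzero $c\ge-q/2$, there is a unique $x\in(-1,1)$ with

$$
\frac cq=\frac{8x}{(1-x^2)R},\qquad R=1+2x+4x^2-2x^3+3x^4. \tag{10}
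$$

It defines the critical Rabi frequency

$$
\Omega_*=\frac{|c|}{4}\sqrt{\frac{(1-x)^3(1+x)(1+x^2)^5}{R}}. \tag{11}
$$

The bands have the following structure.

**(i)** For every $c>0$, the middle band has no edge. The lowest band has two tilted cusps if and only if $\Omega<\Omega_*$. The highest band has a loop if and only if

$$
qc\,(q^2-2\Omega^2)>\Omega^2(q^2+2\Omega^2). \tag{12}
$$

**(ii)** For every $c<0$, the lowest and highest bands have no edge.

**(iii)** For $-q/2\le c<0$, the middle band has two tilted cusps if and only if $\Omega<\Omega_*$. It has a loop if and only if

$$
q|c|>\Omega^2. \tag{13}
$$

Away from the thresholds themselves, these bands have no other edges. The list covers all parameters used in Ref. [13]. We do not classify the middle band for $c<-q/2$, where it is unstable already at large $|k|$ (Sec. V).

For $|c|,\Omega\ll q$, the loop needs $|c|>\Omega^2/q$, and $\Omega_*\simeq(|c|/4)[1-c/(4q)]$. Thus the quadratic Zeeman shift controls the loop threshold, and $c_0$ does not enter. The cusps need twice the interaction estimated before. For $\Omega=0.1$ and $\epsilon=0$, the formulas give these thresholds in $|c_2|n$:

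| Structure | Ref. [13] | Exact, $c_2>0$ | Exact, $c_2<0$ |
|---|---|---|---|
| Loop | about 0.01 | 0.00505 | 0.005 |
| Cusps | 0.2 | 0.42 | 0.38 |

Two further consequences are absent from the two-level estimates. If $\sqrt2\,\Omega\ge q$, no interaction creates a loop in an outer band. Also, $\Omega_*^2\simeq q^3/(16c)$ for $c\gg q$, so a very strong interaction removes the cusps again.

We now prove (i)–(iii).

### A. Bands without edges

By Eq. (3), $\xi$ has the sign of $A$. Equation (8) then gives $\det L_+<0$ in the middle band for $c>0$, and $\det L_+>0$ in the highest band for $c<0$. In the lowest band with $c<0$ we have $\xi>2|c|y$, so again $\det L_+>0$.

### B. Regular and degenerate edges

For $p\ne0$, define

$$
G(\lambda)=\lambda-q-\frac{b^2}{\lambda}-\frac{p^2}{\lambda-q},\qquad K=G+\frac{4c}{G'}.
$$

Equations (5) and the normalization read $G=2cA$ and $G'=1/y$. Stationary states are therefore the roots of $K=2c$. With $r=\lambda/(\lambda-q)$ and $m=Z^2+rD^2$,

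$$
G''=-\frac{2m}{y\lambda},\qquad G'''=\frac{6(Z^2+r^2D^2)}{y\lambda^2},\qquad \Delta=y\lambda(\lambda-q)K'.
$$

At an edge, $K'=0$ and

$$
\lambda=-8cy^2m,\qquad
K''=\frac{24cy}{\lambda^2}(2m^2-Z^2-r^2D^2),\qquad
\frac{\partial K}{\partial p^2}=\frac{q-\lambda-4cy^2}{(\lambda-q)^2}. \tag{14}
$$

Call the edge *regular* if the last two quantities are nonzero, and *degenerate* if $K''=0$. By the implicit function theorem, a regular edge is a simple turning point. It continues uniquely when $\Omega$ is slightly raised or lowered.

At a degenerate edge, $Z^2+r^2D^2=2m^2$. Together with $Z^2+rD^2=m$ and $Z^2+D^2=1-y$, this gives

$$
(r-1)Z^2=m(r-2m),\qquad (m+y-1)(r-2m)=mA. \tag{15}
$$

The equations $G=2cA$ and $\lambda=-8cy^2m$ give $4ym[(r-1)Z^2+A]=rA$. Because $mA\neq0$, we can eliminate $r$ and $Z^2$ by Eq. (15). The result is

$$
2(1-A)m^2-2Am+A^2=0.
$$

Setting $A=(1+x)m$ gives $A=(1+x^2)/2$. Back substitution yields

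$$
y=\frac{1-x^2}{4},\qquad \lambda=-\frac{2qx(1-x)(1+x^2)}{R},\qquad Z^2=\frac{(1+x^2)^3}{2R}. \tag{16}
$$

The relations $c=-\lambda/(8y^2m)$ and $b^2=\lambda^2Z^2/y$ now become Eqs. (10) and (11).

It remains to check that $x$ is unique. Since $R>0$, it has the sign of $c$. Equation (10) reads

$$
\frac{8q}{c}=\phi(x)\equiv\frac1x+2+3x-4x^2-x^3+2x^4-3x^5,
$$

and

$$
\phi'=3-x^{-2}-3x^2-8x(1-x^2)-15x^4.
$$

On $(0,1)$, $\phi$ falls strictly from $\infty$ to $0$, because $x^{-2}+3x^2>3$. On $(-1,0)$ we have $\phi>1/x-5$. The condition $\phi\le-16$ then forces $x>-1/11$, where $\phi$ also decreases strictly.

Hence, as $\Omega$ varies at fixed $q$ and $c\ge-q/2$, there is at most one degenerate edge with $p\neq0$, up to mirror symmetry. It can occur only at $\Omega=\Omega_*$.

### C. The highest band for $c>0$

Equation (3) is $\lambda^2(2-1/y)(\lambda-q+2cy)=qb^2$. Its left side increases with both $y$ and $\lambda$ in this band. As $y$ rises from $1/2$, $\lambda$ therefore falls from $+\infty$, and $D^2=1-y-b^2y/\lambda^2$ falls monotonically to zero.

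By Eq. (4), the half band overshoots $k=0$ exactly when $\lambda$ reaches $q$ before $D$ vanishes. At $\lambda=q$ we have $A=-\Omega^2/(qc)$ and

$$
D^2=1-\frac12\Big(1+\frac{\Omega^2}{qc}\Big)\Big(1+\frac{2\Omega^2}{q^2}\Big).
$$

Positivity of this expression is Eq. (12).

Equation (9) excludes edges with $\lambda>q$, and it excludes edges at $k=0$ except at threshold. At any remaining edge, the Cauchy-Schwarz inequality gives $m^2\le(1-y)(Z^2+r^2D^2)$. Since $y>1/2$, it follows that $K''<0$. Also $q-\lambda<2cy<4cy^2$, so $\partial K/\partial p^2<0$. Every such edge is thus a strict local maximum of $p^2$, and the overshoot contains exactly one.

### D. The lowest band for $c>0$

For each $y\in(0,1/2)$, Eq. (3) has one negative root $\lambda$. Along it, $D^2$ is negative near $y=0$ and positive near $y=1/2$. It vanishes only where

$$
\frac qA+2c=\frac{b}{\sqrt{y(1-y)}}.
$$

The two sides are monotonic in opposite directions, so the half band is a single arc.

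At $D=0$ we have $\lambda<-2cy$, and so $\Delta=(\lambda-q)[\lambda+8cy^2(1-y)]>0$. All edges therefore have $p\neq0$. They also have $\partial K/\partial p^2>0$, because $q-\lambda>2cy>4cy^2$.

Now collect the edges for all $\Omega$ in the $(y,\lambda)$ plane. They lie on the fixed curve $\Delta=0$, and Eq. (3) assigns a value of $\Omega$ to each. The set is nonempty, since it contains $\lambda\simeq-8cy^2$ at small $y$.

Because $0<r<1$, Eq. (14) gives $|\lambda|\le8cy^2$ and $b^2\le64c^2y^3$. Thus $\Omega$ is bounded on this set and tends to zero whenever $y$, $\lambda$, $A$, or $\xi$ does. The edges with $\Omega$ at least any given positive number form a compact set.

It follows that $\Omega$ attains a maximum. This cannot happen at a regular edge, so it happens at the degenerate one. No edge exists for $\Omega>\Omega_*$.

For $\Omega<\Omega_*$ all edges are regular, so by compactness their number is constant. They all converge to the point (16) as $\Omega\to\Omega_*$. There

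$$
\partial_\lambda\Delta=-q\,(1+x+4x^3-x^4+3x^5)/R\neq0.
$$

Exactly two arcs of $\Delta=0$ leave this point. Hence each half band has exactly two edges, which form one tilted cusp.

### E. The middle band for $-q/2\le c<0$

Here $0<y<1/2$ and $0<\lambda<Q\equiv q+2|c|y$. Equation (6) gives $D^2>0$ throughout this region.

At fixed $y$, Eq. (3) has two positive roots when $4Q^3A/(27y)>qb^2$. The logarithmic derivative of the left side is $6|c|/Q-2/A-1/y<0$. The half band is therefore a single arc from $|k|=\infty$ to the dark state.

By Eq. (9), $\Delta$ has the signs $+,-,+$ at $\lambda=0,q,Q$. The edges thus lie on two arcs $\lambda_-(y)<q<\lambda_+(y)$. Neither contains a zero of $\partial K/\partial p^2$, because at $\lambda=q+4|c|y^2$,

$$
\Delta=4|c|y^2A\,[4|c|y(1-3y)-q]<0.
$$

On $\lambda_-$, $\Omega$ tends to zero at both ends. Its maximum must be the degenerate edge, and it is strictly monotonic on either side. This gives two edges exactly when $\Omega<\Omega_*$.

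All edges on $\lambda_+$ are then regular, so $\Omega$ is strictly monotonic there. As $y\to0$, $\lambda_+=q+O(y^2)$ and $\Omega^2\to q|c|$. As $y\to1/2$, $\Omega\to0$. This arc supplies one edge exactly when Eq. (13) holds. Since $\lambda_+>q$, the edge lies beyond $k=0$ and belongs to a loop. This completes the proof of (i)–(iii).

## IV. NLZT in the lowest and highest bands

A force $F$ sweeps $k=k_{\rm ini}+Ft$ up to $k_{\rm fin}$. Suppose that the chosen outer band has a single state, not an edge, at each end of this interval. The BEC starts in that band, and we define

$$
P=1-\big|\Phi_{\rm band}(k_{\rm fin})^\dagger\,\Phi(t_{\rm fin})\big|^2.
$$

The full equation (1) has two properties.

**(i)** If the band has no edge in the interval, then $P=O(F^2)$.

**(ii)** If the interval contains its loop, or exactly one of its cusps, then $P\ge P_0>0$ for all sufficiently small $F$, with $P_0$ independent of $F$.

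Equations (11) and (12) are therefore the exact thresholds for adiabatic NLZT at these crossings. Property (i) is an instance of nonlinear adiabatic following [14]. We prove both with one energy estimate.

First, $\det L_->0$ in both outer bands. In the lowest band $\sigma,\ell>0$, so $L_\pm$ are positive definite wherever $\Delta>0$. In the highest band, $L_\pm$ are negative definite at large $|k|$ and remain so until an edge is reached. With Sec. III, this shows that the branches entering and leaving a loop or cusp are nondegenerate extrema of $E$. The same holds for an outer band without edges.

Take a compact, edge-free piece of such a branch, and let the coordinates $\zeta=(u,v)$ move with it. The Hamiltonian becomes $H=E(\zeta,k)+FH_1(\zeta,k)$ with smooth $H_1$. It has a nondegenerate extremum at $\zeta_F(k)$, and both $\zeta_F$ and $\partial_k\zeta_F$ are $O(F)$.

The function $U=|H(\zeta,k)-H(\zeta_F,k)|$ is comparable to $|\zeta-\zeta_F|^2$. Along the motion,

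$$
\Big|\frac{dU}{dk}\Big|=\big|\partial_kH(\zeta,k)-\partial_kH(\zeta_F,k)\big|\le C_1\big(U+F\sqrt U\big).
$$

Here we used $\nabla_\zeta\partial_kH=O(F)$ at $\zeta_F$, which follows by differentiating $\nabla_\zeta H(\zeta_F,k)=0$. Gronwall's inequality gives

$$
|\zeta(k')|\le C_2\big(|\zeta(k)|+F\big) \tag{17}
$$

whenever $|\zeta(k)|+F$ is small. The constant is independent of $F$, and $k'$ may lie before or after $k$. Since $P=|\zeta(k_{\rm fin})|^2$, property (i) follows.

For (ii), fix $k_0$ between the two edges. Applied forward, Eq. (17) puts the BEC within $C_2F$ of the incoming branch at $k_0$. If $P$ is small, the backward estimate puts it within $C_2(\sqrt P+F)$ of the outgoing branch at $k_0$. The two branches are a fixed distance apart there, so $P$ and $F$ cannot both be small.

## V. Instability of the middle band

The middle band has $\det L_-<0$, so no such energy estimate protects it. In fact, **for every $c\ne0$ and $\Omega>0$, it contains an open interval of dynamically unstable states.** The mechanism is of the kind found for a triple well in Ref. [9]. Here it is established at all coupling strengths.

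The squared Bogoliubov frequencies are the eigenvalues of $L_+L_-$. By Eq. (7), their discriminant is

$$
\mathcal Q=N^2+4\gamma^2s_1s_2, \tag{18}
$$

where

$$
s_1=\sigma+\ell=2\xi-\lambda,\qquad s_2=s_1+2cA(1+A),\qquad N=(\sigma+2cA^2)s_1-\ell s_2.
$$

A state with $\mathcal Q<0$ is unstable. There are three cases.

(i) Let $0<|c|<q/2$. Away from the dark state, $\sigma>0$ and $\gamma\neq0$. We have

$$
N\big|_{s_1=0}=2cA(1+A)\sigma,\qquad N\big|_{s_2=0}=-2cA(1+A)(\sigma+2cA^2).
$$

The factor $\sigma+2cA^2$ is positive at $s_2=0$. This is immediate for $c>0$. For $c<0$, the condition $s_2=0$ gives

$$
\tfrac32(1+A)(\sigma+2cA^2)=q+|c|(1+A-A^2-3A^3)>0.
$$

For either sign of $c$, therefore, $N>0$ where $\min(s_1,s_2)=0$, and $N<0$ where $\max(s_1,s_2)=0$.

Follow the band from $|k|=\infty$ to the dark state. At the start, $s_1=2q$ and $s_2=2q+4c$ are positive. At the end, $s_1=-q$ and $N=-q(q-2c)<0$.

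Take the segment from the last zero of $\min(s_1,s_2)$ to the next zero of $\max(s_1,s_2)$, or to the dark state if there is none. Inside it $s_1s_2<0$, and $N$ changes sign. Where $N=0$, we have $\mathcal Q<0$.

(ii) Let $c\ge q/2$. In the dark state, $L_+L_-$ has trace $2b^2+q(q-2c)\le2b^2$ and determinant $b^2(b^2+2cq)>b^4$. Its eigenvalues cannot both be real and nonnegative, so this state is unstable.

(iii) Let $c\le-q/2$. As $|k|\to\infty$, we have $\lambda\to0^+$, $N\to0$, $s_1\to2q$, $\gamma^2\simeq qb^2/\lambda$, and $s_2\le-3\lambda+O(\lambda^2)$. Hence $\mathcal Q<0$ at large $|k|$.

Instability persists for neighboring states, which proves the claim.

For $|c|,\Omega\ll q$, the unstable interval lies near $\lambda=2q/3$, that is, $|k|=q/6$. Two middle-band atoms there scatter resonantly, one into each outer band. With $A\simeq27\Omega^2/(4q^2)$, $|\gamma|\simeq3\Omega$, and $\sigma\simeq2q/3$, Eq. (18) gives the peak growth rate

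$$
\Gamma\simeq\frac{|\gamma cA|}{2\sigma}=\frac{243}{16}\,|c|\Big(\frac\Omega q\Big)^3.
$$

The interval has a width of order $\Gamma$, so appreciable amplification needs $F\lesssim\Gamma^2$. This estimate is consistent with the smooth middle-band evolution reported at $F=10^{-4}$ in Ref. [13].

## VI. Tunneling probabilities at weak Raman coupling

Fix $0<|c|<q/2$ and let $\Omega$ be small. The BEC then reaches an edge almost entirely in one hyperfine state. Let $\eta$ be the subsequent departure of $\langle F_z\rangle$ from its value in that state, divided by the departure for complete adiabatic transfer. The tunneling probability is $1-\eta$.

For slow sweeps, in the limit specified below,

$$
\eta\simeq\frac32\times
\begin{cases}
\left[\dfrac{4\Omega(q-c)}{|c|q}\right]^{2/3}, & \text{cusp entered from } |1\rangle \text{ or } |3\rangle,\\[3mm]
\sqrt{1+\dfrac{2c}{q}}\left[\dfrac{4\Omega}{|c|}\right]^{2/3}, & \text{cusp entered from } |2\rangle,\\[3mm]
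\left[\dfrac{q\Omega^2}{|c|(q-c)^2}\right]^{2/3}, & \text{loop}.
\end{cases} \tag{19}
$$

As $c/q\to0$, these expressions take the two-level form of Liu *et al.* [4]. The dependence on $c/q$ comes from the third component, and it is large for the parameters of Ref. [13]. It nearly doubles the transfer at the loop for $c/q=0.4$. It more than halves the transfer from $|2\rangle$ for $c/q=-0.4$.

To derive Eq. (19), we choose the dominant amplitude real and eliminate it by normalization. This leaves a slow mode $z$, whose frequency $\omega$ is swept through zero, and a fast mode $w$ with frequency $\omega_f\neq0$. At its extremum $w=w_*(z,k)$, the energy has the leading form

$$
H_{\rm red}=\omega|z|^2+\frac g2|z|^4+V(z+z^*). \tag{20}
$$

By mirror symmetry, three cases suffice.

(i) For a cusp entered from $|1\rangle$, take $z=\Phi_2$ and $w=\Phi_3$ near $p=-q$. Apart from a constant, the leading terms of $E$ are

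$$
-(p+q)|z|^2-\frac c2|z|^4+2(q-c)|w|^2+\big(\Omega z+cz^2w^*+{\rm c.c.}\big).
$$

Thus $w_*\simeq-cz^2/[2(q-c)]$, $V=\Omega$, and $g=-cq/(q-c)$.

(ii) For a cusp entered from $|2\rangle$, set

$$
\Phi_1=z\cosh\theta-w^*\sinh\theta,\qquad \Phi_3=w\cosh\theta-z^*\sinh\theta,\qquad e^{4\theta}=1+\frac{2c}{q}.
$$

The mode frequencies are $\sqrt{q(q+2c)}\pm p$. At $\Omega=0$ there are no cubic terms, so $w_*$ does not contribute at leading order. With $w=0$ we have $A=1-e^{-2\theta}|z|^2$, which gives $g=-ce^{-4\theta}$. The Raman term gives $V=\Omega e^{-\theta}$.

(iii) For the loop entered from $|1\rangle$, take $z=\Phi_3$ and $w=\Phi_2$ near $p=-c$. The leading terms are

$$
-2(p+c)|z|^2+2c|z|^4-(q-c)|w|^2+\big[\Omega w+(\Omega w+cw^2)z^*+{\rm c.c.}\big].
$$

Thus $w_*\simeq\Omega/(q-c)$, $V=q\Omega^2/(q-c)^2$, and $g=4c$.

In each case $\eta\simeq|z|^2$. We introduce

$$
z_e=\Big(\frac{V}{2g}\Big)^{1/3},\qquad \psi=\frac z{z_e},\qquad \delta=-\frac{2\omega}{gz_e^2},\qquad f=\frac{F}{g^2z_e^4},
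$$

with the real cube root. In units of $gz_e^4/2$, Eq. (20) becomes

$$
\mathcal H=|\psi|^4-\delta|\psi|^2+4(\psi+\psi^*). \tag{21}
$$

This is the resonance model of Henrard and Lemaître [15]. Its incoming branch, with $\psi\simeq4/\delta$ at large $\delta$, ends at $\delta=6$ and $\psi=1$.

The sweep starts on this branch and lowers $\delta$ to $\delta_{\rm fin}$. Equation (19) means that $\eta/z_e^2\to6$ in the successive limits $\Omega\to0$, $f\to0$, and $\delta_{\rm fin}\to-\infty$. It describes one edge, before any later crossing or resonance.

In the first limit the fast mode decouples. The sweep lasts a time $O(z_e^{-2})$. While $z=O(z_e)$, the relation $dE/dp=\langle F_z\rangle$ keeps $E$ within $O(z_e^4)$ of its value at $z=0$, $w=w_*$. Since $E$ is definite in $\tilde w=w-w_*$, we have $\tilde w=O(z_e^2)$ and $i\dot{\tilde w}=\omega_f\tilde w+o(z_e^2)$.

All terms omitted from $\dot z$ are then $o(z_e^3)$, except for $2cz^*\tilde w$ in case (i). Integration by parts shows that the time integral of this term is $o(z_e)$. Gronwall's inequality now gives convergence to the dynamics of Eq. (21).

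The second limit follows the action argument of Refs. [4,15]. By Eq. (17), the state follows its branch down to $\delta=6+\kappa$ for any fixed $\kappa>0$. Across $|\delta-6|\le\kappa$, $\mathcal H$ changes by $O(\kappa)$. For $\delta<6$ there is no separatrix, so the area enclosed by the orbit is conserved as $f\to0$ [16].

Letting $\kappa\to0$, this area is that of the level curve $\mathcal H=3$ at $\delta=6$. With $\psi=1+\rho e^{i\varphi}$, the curve is the cardioid $\rho=2(1-\cos\varphi)$, whose area is $6\pi$. As $\delta\to-\infty$, the orbit tends to the circle $|\psi|^2=6$. Hence $\eta\simeq6z_e^2$, which is Eq. (19).

## VII. Experimental feasibility

Both $\Omega$ and $\epsilon$ are adjustable in the spin-1 Raman scheme [12], and spin-resolved imaging tracks the tunneling [11]. The exact thresholds strongly favor the loop. For $|c_2|n=10^{-3}$ and $|q|=2$, it exists for $\Omega\lesssim0.045$, whereas the cusps need $\Omega\lesssim2.5\times10^{-4}$.

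In $^{87}$Rb, where $c_2<0$, the choice $\epsilon<-2$ places the loop in the lowest band. The results of Sec. IV then apply to a BEC prepared in that band. Testing Eq. (19) requires, in addition, $F\ll|g|^{2/3}(V/2)^{4/3}$.

Like Ref. [13], we have assumed a uniform mean-field condensate. Perturbations of finite wavelength involve $c_0$ and can produce further instabilities [17]. They are outside the present analysis.

## VIII. Conclusion

We have solved the nonlinear dispersion of a SOC spin-1 BEC and replaced the two-level loop and cusp estimates by the exact conditions (11)–(13). In the outer bands, these conditions separate adiabatic following from tunneling that survives arbitrarily slow sweeps. The middle band is unstable on an interval for any nonzero spin-spin interaction. At weak Raman coupling, Eq. (19) predicts the transfer at each edge and shows that the third component can change it by a factor of about two.

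## References

[1] C. Zener, Proc. R. Soc. London A **137**, 696 (1932).

[2] B. Wu and Q. Niu, Phys. Rev. A **61**, 023402 (2000).

[3] O. Zobay and B. M. Garraway, Phys. Rev. A **61**, 033603 (2000).

[4] J. Liu *et al.*, Phys. Rev. A **66**, 023404 (2002); arXiv:quant-ph/0105140.

[5] Q. Guan *et al.*, Phys. Rev. Lett. **125**, 213401 (2020).

[6] W.-Y. Wang and H.-J. Meng, arXiv:2603.01523.

[7] Y. Cao and J. Liu, arXiv:2608.15604.

[8] E. M. Graefe, H. J. Korsch, and D. Witthaut, Phys. Rev. A **73**, 013617 (2006).

[9] G.-F. Wang, D.-F. Ye, L.-B. Fu, X.-Z. Chen, and J. Liu, Phys. Rev. A **74**, 033414 (2006).

[10] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[11] A. J. Olson *et al.*, Phys. Rev. A **90**, 013616 (2014).

[12] D. L. Campbell *et al.*, Nat. Commun. **7**, 10897 (2016).

[13] Z. Gui, J. Su, H. Lyu, and Y. Zhang, arXiv:2407.16109.

[14] J. Liu, B. Wu, and Q. Niu, Phys. Rev. Lett. **90**, 170404 (2003).

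[15] J. Henrard and A. Lemaître, Celest. Mech. **30**, 197 (1983).

[16] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, 1989), Sec. 52.

[17] S. K. Gangwar, R. Ravisankar, H. Fabrelli, P. Muruganandam, and P. K. Mishra, arXiv:2504.01394.
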